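\documentclass[11pt]{amsart}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\ell_{\rm sys}}
\newcommand{\lss}{\ell_{\rm sys}^{\rm sep}}
\newcommand{\Prob}{\mathrm{Prob}_{\rm WP}^g}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof for the expected separating systole in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlier, Wu and Xue proved that the separating systole of a Weil-Petersson
random surface of genus $g$ has expected value asymptotic to $2\log g$. We give
a short proof whose only inputs about random surfaces are Mirzakhani's
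integration formula and standard volume estimates. The same argument shows that
the expected value is $2\log g-4\log\log g+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

The Weil-Petersson volume form turns the moduli space $\M_g$ of closed
hyperbolic surfaces of genus $g$ into a probability space. Mirzakhani
\cite{Mirz13} found that separating and non-separating curves behave very
differently on a surface drawn from it. The systole $\ls(X)$ typically stays
bounded as $g$ grows, and its limit law is known by work of Mirzakhani and Petri
\cite{MP19}. By contrast, the \emph{separating systole} $\lss(X)$, the least
length of a separating simple closed geodesic on $X$, exceeds $(2-\eps)\log g$
with probability tending to $1$. Nie, Wu and Xue \cite{NWX} proved that
$\lss-L_g$ is bounded in probability, where
\[
L_g=2\log g-4\log\log g .
\]
As $\lss$ is unbounded on $\M_g$, this does not determine its expected value
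$\E[\lss]$. Parlier, Wu and Xue \cite{PWX} showed that $\E[\lss]\sim 2\log g$.
We give a direct proof of their theorem, in a sharper form.

\begin{theorem}\label{main}
As $g\to\infty$, we have $\E\big[\,|\lss-L_g|\,\big]=O(1)$. In particular,
\[
\lim_{g\to\infty}\frac{\E[\lss]}{2\log g}=1 .
\]
\end{theorem}

The proof in \cite{PWX} has two parts. It takes the typical value of $\lss$ from
the main theorem of \cite{NWX}. It then controls the exceptional surfaces
through the diameter, using an inequality of Brooks and Mirzakhani's estimates
for the Cheeger constant. We use none of these results, and replace each part by
one observation.

The typical value comes, as in \cite{NWX}, from the second moment of a count of
one-holed tori. The hard step there is to count intersecting pairs of tori,
which is done by studying the subsurfaces they fill and applying the
McShane-Mirzakhani identity. \emph{We never count intersecting pairs.} A definite
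proportion of the tori with boundary length about $2\log g$ are filled by two
geodesics of length at most $\frac34\log g+6$. A first moment bound shows that
geodesics this short are unlikely to cross the boundary of any such torus. So
these tori are typically disjoint, and Mirzakhani's formula counts disjoint
pairs exactly.

The exceptional surfaces are handled by the inequality
$\lss\le C\log g/\min\{1,\ls\}$, which holds on all of $\M_g$. The reason is
that among $g+1$ homologically independent curves, two must cross.

Several ideas are borrowed. The lower bound on $\lss$ is Mirzakhani's first
moment argument \cite{Mirz13}, as sharpened in \cite{NWX}. Lemma \ref{isolated}
is close to the half-collar theorem \cite[Theorem 2]{NWX}, which appears there
as an application of the main result. For the non-simple systole, He, Shen, Wu
and Xue \cite{HSWX} and Huang \cite{Huang} restrict the shapes of the pairs of
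pants they count, and Huang also passes to isolated ones; both papers do count
intersecting pairs. Our $g+1$ independent curves are produced by the graph
argument of Balacheff, Parlier and Sabourau \cite[Theorem 1.1]{BPS}, of which we
include a short hyperbolic version. The commutator in Lemma \ref{odd} is used in
the same way in \cite{PWX}.

\subsection*{Plan of the paper.}
Section \ref{pre} contains the deterministic estimates and the facts we quote
about volumes. Section \ref{count} carries out the second moment argument.
Theorem \ref{main} follows in Section \ref{proof} by integrating three tail
bounds.

\section{Preliminaries}\label{pre}

All implied constants are universal. We write $S_{h,n}$ for a surface of genus
$h$ with $n$ boundary components, and $\ell(\gamma)$ for the length of a curve.

\subsection{Hyperbolic surfaces}
Let $X\in\M_g$ with $g\ge2$. The intersection form on $H_1(X;\F)$ is
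non-degenerate, so a subspace on which it vanishes has dimension at most $g$.

\begin{lemma}\label{odd}
If two closed curves $\alpha,\beta$ on $X$ have odd intersection number, then
$\lss(X)\le 2\ell(\alpha)+2\ell(\beta)$.
\end{lemma}

\begin{proof}
We may take $\alpha,\beta$ to be closed geodesics of least total length among
all such pairs. Then neither is the sum in $H_1(X;\F)$ of two shorter closed
curves, since one of the two could replace it. In particular both are simple, as
we could otherwise split at a double point.

Suppose they meet at two points $p\ne q$. These points cut $\alpha$ and $\beta$
into four arcs. Say the shortest one, $\sigma$, lies in $\alpha$. Closing up the
two arcs of $\beta$ with $\sigma$ gives two curves with sum $\beta$, each of
length at most $\ell(\beta)$. Rounding their corners makes them shorter than
$\beta$, a contradiction.

So $\alpha$ and $\beta$ meet once. The boundary of a regular neighborhood of
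$\alpha\cup\beta$ is an essential separating simple curve, homotopic to the
commutator $[\alpha,\beta]$.
\end{proof}

We use the Moore bound for graphs \cite{AHL}: a graph with average degree
$d\ge2$ and no cycle of at most $2m$ edges has at least $(d-1)^m$ vertices.
Loops and double edges count as cycles.

\begin{proposition}\label{det}
There is a universal constant $C_0$ such that every $X\in\M_g$ satisfies
\[
\lss(X)\le \frac{C_0\log g}{\min\{1,\ls(X)\}} .
\]
\end{proposition}

\begin{proof}
Put $s=\min\{1,\ls(X)\}$ and $r=1/s$. Let $P\subset X$ be a maximal set of
points at mutual distance at least $2r$. If $|P|\ge2$, each of the disjoint
balls $B(p,r)$, $p\in P$, has a minimizing radius of length $r$. Along it we can
center at least $r/(2s)$ disjoint embedded discs of radius $s/2$ inside the
ball. Each disc has area at least $\pi s^2/4$, so the ball has area at least
$\pi/8$. Since $X$ has area $4\pi(g-1)$, in all cases $|P|\le 32(g-1)$.

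Form a finite graph $G$ with vertex set $P$ and one edge for each geodesic arc
of length at most $5r$ with endpoints in $P$. Any path between points of $P$ is
homotopic to an edge path: cut it into pieces of length at most $r$, and join
each division point to a point of $P$ within distance $2r$. Hence $G$ is
connected and $H_1(G;\F)\to H_1(X;\F)$ is onto. Deleting an edge of a non-zero
element of the kernel preserves both properties, so we may assume that this map
is an isomorphism.

A connected graph on $P$ with first Betti number at least $g$ has at least
$|P|+g-1$ edges, hence average degree at least $2+\frac1{16}$. By the Moore
bound it has a cycle of $O(\log g)$ edges. Choose such a cycle in $G$, delete
one of its edges, and repeat. The Betti number starts at $2g$ and drops by one
each time, so we obtain $g+1$ cycles. They are independent in $H_1(X;\F)$, as
each has an edge missing from all later ones. Two of them therefore have odd
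intersection number. Their lengths are $O(r\log g)$, and Lemma \ref{odd}
applies.
\end{proof}

\subsection{The Weil-Petersson volume}
Let $V_{g,n}(x_1,\dots,x_n)$ be the volume of the moduli space of hyperbolic
structures on $S_{g,n}$ with geodesic boundary lengths $x_i$. Put
$V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. We normalize as in
\cite{Mirz07}: the volume form is $\prod d\ell\,d\tau$ in Fenchel-Nielsen
coordinates, $V_{0,3}(x,y,z)=1$, and $V_{1,1}(t)=(t^2+4\pi^2)/24$. We write
$\Prob$ for the normalized volume on $\M_g$. From now on $g$ is large. We quote
three facts.

The first is Mirzakhani's integration formula \cite[Theorem 7.1]{Mirz07}; see
\cite[Section 4]{Wright} for the constant. Fix an ordered $k$-tuple $\Gamma$ of
disjoint, essential, pairwise non-isotopic simple closed curves. The expected
number of tuples of geodesics in the mapping class group orbit of $\Gamma$ whose
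lengths lie in a Borel set $U\subset\mathbb{R}_+^k$ is
\begin{equation}\label{int}
\frac{C_\Gamma}{V_g}\int_U V_\Gamma(x)\,x_1\cdots x_k\,dx .
\end{equation}
Here $V_\Gamma(x)$ is the product of the volumes $V_{h,n}(\cdot)$ of the pieces
obtained by cutting along $\Gamma$. We have $0<C_\Gamma\le1$, and
$C_\Gamma=2^{-k}$ if each curve bounds a one-holed torus. The formula comes from
writing the measure as the product of the measures of the pieces with the
$dx_i\,d\tau_i$. So if we require a piece to lie in a given subset of its moduli
space, its factor in $V_\Gamma$ is replaced by the volume of that subset.

The second is the estimate of Mirzakhani and Petri \cite[Proposition 3.1]{MP19},
in the form proved in \cite[Section 2]{AM}. For $h,n\ge1$ and $t\ge1$,
\begin{equation}\label{sinh}
\frac{V_{h,n}(x_1,\dots,x_n)}{V_{h,n}}\le\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2},
\qquad
\frac{V_{h,1}(t)}{V_{h,1}}=\frac{\sinh(t/2)}{t/2}\Big(1+O\Big(\frac{t^2}{h}\Big)\Big).
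\end{equation}
Note that $\frac{\sinh(x/2)}{x/2}$ and $2\sinh(x/2)$ are both at most $e^{x/2}$.

The third is due to Mirzakhani and Zograf \cite[Theorem 1.2]{MZ}. There is a
constant $\kappa>0$ such that, for $n\in\{0,1,2\}$,
\[
V_{g,n}=\kappa\,\frac{(2g-3+n)!\,(4\pi^2)^{2g-3+n}}{\sqrt g}\,\big(1+O(1/g)\big).
\]
It follows at once that
\begin{equation}\label{ratio}
V_{g-1,2}\asymp V_g,\qquad
\frac{V_{g-1,1}}{V_g}\asymp\frac1g,\qquad
\frac{V_{g-2,2}}{V_g}=\Big(\frac{V_{g-1,1}}{V_g}\Big)^2\big(1+O(1/g)\big),
\end{equation}
and that $V_{i,1}V_{g-i,1}/V_g=O\big(g^{-1}\binom{2g-4}{2i-2}^{-1}\big)$.
Summing over $i$ gives
\begin{equation}\label{sums}
\sum_{i=1}^{g-1}V_{i,1}V_{g-i,1}=O\Big(\frac{V_g}{g}\Big),\qquad
\sum_{i=2}^{g-2}V_{i,1}V_{g-i,1}=O\Big(\frac{V_g}{g^3}\Big).
\end{equation}

\section{Counting thick tori}\label{count}

In this section we bound the probability that $\lss$ is somewhat larger than
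$L_g$ (Proposition \ref{upper}). By a \emph{torus} we mean a hyperbolic
one-holed torus with geodesic boundary. A torus of boundary length $t$ is
\emph{thick} if every simple closed geodesic in its interior has length at least
$t/4$. Let $v(t)\le V_{1,1}(t)$ be the volume of the set of thick tori of
boundary length $t$.

\begin{lemma}\label{thick}
Let $t\ge8$. Then $v(t)\ge t^2/96$, and every thick torus of boundary length $t$
contains two simple closed geodesics of length at most $3t/8+6$ which meet once.
\end{lemma}

\begin{proof}
A torus which is not thick has Fenchel-Nielsen coordinates $(a,\tau)$ with
$0\le\tau<a<t/4$. This region has area $t^2/32$, so
$v(t)\ge t^2/24-t^2/32=t^2/96$.

In a thick torus, let $\alpha$ be a shortest interior simple closed geodesic,
and let $a\ge t/4$ be its length. Cut along $\alpha$, and let $d$ be the length
of the common perpendicular between the two copies of $\alpha$. Closing up this
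perpendicular along $\alpha$ and tightening gives a simple closed geodesic
$\beta$ which meets $\alpha$ once, with $a\le\ell(\beta)\le d+a/2$. In
particular $a,d\ge1$. The right-angled pentagon formula
\cite[Theorem 2.3.4]{Buser} gives
\[
\sinh(a/2)\sinh(d/2)=\cosh(t/4)\le e^{t/4}.
\]
Since $\sinh(x/2)\ge e^{x/2}/4$ for $x\ge1$, we get $a+d\le t/2+6$. Therefore
$a\le\ell(\beta)\le t/2+6-a/2\le 3t/8+6$.
\end{proof}

Fix $L\in[L_g,2\log g]$; all estimates below are uniform in $L$. Let
$\mathcal F(X)$ be the set of thick tori in $X$ with boundary length in
$[L-1,L]$, and let $N$ be its cardinality. Call a member \emph{isolated} if it
is disjoint from all the others, and let $N^*$ be the number of isolated
members.

\begin{lemma}\label{isolated}
We have $\E[N-N^*]=O\big(g^{-1/4}(\log g)^5\big)$.
\end{lemma}

\begin{proof}
Let $T\in\mathcal F(X)$ meet another member $T'$. Put $\gamma=\partial T$ and
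$R=\frac34\log g+6$. By Lemma \ref{thick}, $T'$ contains simple closed geodesics
$\alpha,\beta$ of length at most $R$ which meet once.

One of them crosses $\gamma$. Otherwise $\gamma$ misses the boundary of a small
regular neighborhood of $\alpha\cup\beta$, which is isotopic to $\partial T'$.
The geodesics $\gamma$ and $\partial T'$ are then equal or disjoint. As $g\ge3$
and a torus has no separating simple closed geodesic in its interior, $T$ and
$T'$ would be equal or disjoint.

Thus there is a simple geodesic arc $\eta$ of length at most $R$ which lies
outside $T$ and has both endpoints on $\gamma$. A regular neighborhood of
$\gamma\cup\eta$ outside $T$ is a pair of pants. Its two other boundary curves
are essential, because there are no geodesic bigons. Their geodesic
representatives $\delta_1,\delta_2$ are distinct, since $g\ge3$, and bound a
pair of pants with $\gamma$. Moreover
\[
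\ell(\delta_1)+\ell(\delta_2)\le \ell(\gamma)+2R\le M:=\tfrac72\log g+12 .
\]

So $N-N^*$ is at most the number of such triples $(\gamma,\delta_1,\delta_2)$.
Each triple cuts $X$ into a torus, a pair of pants, and either $S_{g-2,2}$ or
$S_{i,1}\sqcup S_{g-1-i,1}$ with $1\le i\le g-2$. By \eqref{int} and
\eqref{sinh}, their expected number is at most
\[
\frac{V_{g-2,2}+\sum_{i}V_{i,1}V_{g-1-i,1}}{V_g}
\int_{L-1}^L tV_{1,1}(t)\,dt
\iint_{\substack{x,y\ge0\\ x+y\le M}}e^{(x+y)/2}\,dx\,dy .
\]
The first factor is $O(g^{-2})$ by \eqref{ratio} and \eqref{sums}. The second is
$O((\log g)^3)$. The third is at most $M^2e^{M/2}=O(g^{7/4}(\log g)^2)$.
\end{proof}

\begin{proposition}\label{upper}
For $L_g\le L\le2\log g$, we have $\Prob(\lss>L)=O\big(e^{-(L-L_g)/2}\big)$.
\end{proposition}

\begin{proof}
Set
\[
\mu=\frac{V_{g-1,1}}{V_g}\int_{L-1}^L v(t)\sinh(t/2)\,dt .
\]
By Lemma \ref{thick} and \eqref{ratio},
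$\mu\asymp(\log g)^2e^{L/2}/g=e^{(L-L_g)/2}$. In particular $\mu$ is bounded
away from $0$, and $\mu=O((\log g)^2)$. Formulas \eqref{int} and \eqref{sinh}
give
\[
\E[N]=\frac1{2V_g}\int_{L-1}^L v(t)V_{g-1,1}(t)\,t\,dt
=\mu\big(1+O(L^2/g)\big)=\mu+o(1).
\]
By Lemma \ref{isolated}, $\E[N^*]=\mu+o(1)$ as well.

Let $D$ be the number of ordered pairs of disjoint members of $\mathcal F(X)$.
The complement of such a pair is an $S_{g-2,2}$. By \eqref{int}, \eqref{sinh}
and \eqref{ratio},
\[
\E[D]=\frac1{4V_g}\iint_{[L-1,L]^2}v(t)v(u)V_{g-2,2}(t,u)\,tu\,dt\,du
\le\mu^2\big(1+O(1/g)\big)=\mu^2+o(1).
\]
Isolated members are pairwise disjoint, so $(N^*)^2\le N+D$. Hence
\[
\E\big[(N^*-\mu)^2\big]\le\E[N]+\E[D]-2\mu\,\E[N^*]+\mu^2=O(\mu).
\]
If $\lss(X)>L$ then $N^*=0$. By Chebyshev's inequality this has probability
$O(1/\mu)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Two tail bounds remain. Both follow from first moments, as in \cite{Mirz13}.

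\begin{lemma}\label{tails}
We have
\begin{align}
\Prob(\lss\le L)&=O\big(e^{(L-L_g)/2}\big)&&\text{for }0\le L\le L_g,\label{low}\\
\Prob(\lss> L)&=O\big((\log g)^2/L^2\big)&&\text{for }L\ge C_0\log g.\label{far}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{int}, the probability in \eqref{low} is at most
\[
\frac1{V_g}\sum_{1\le i\le g/2}\int_0^L V_{i,1}(t)V_{g-i,1}(t)\,t\,dt .
\]
The term $i=1$ is $O((\log g)^2e^{L/2}/g)=O(e^{(L-L_g)/2})$, by the formula for
$V_{1,1}(t)$ together with \eqref{sinh} and \eqref{ratio}. The other terms add
up to $O(e^L/g^3)$ by \eqref{sinh} and \eqref{sums}, and this is smaller because
$e^{L/2}\le g$. This proves \eqref{low}.

The systole is realized by a simple closed geodesic. So for $\eps\le1$,
formulas \eqref{int}--\eqref{sums} give
\[
\Prob(\ls<\eps)\le\frac1{V_g}\int_0^\eps
\Big(V_{g-1,2}(t,t)+\sum_{i=1}^{g-1}V_{i,1}(t)V_{g-i,1}(t)\Big)\,t\,dt=O(\eps^2).
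\]
If $\lss(X)>L\ge C_0\log g$, then $\ls(X)<C_0(\log g)/L$ by Proposition
\ref{det}. This proves \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have
\[
\E\big[\,|\lss-L_g|\,\big]
=\int_0^{L_g}\Prob(\lss\le L)\,dL+\int_{L_g}^\infty\Prob(\lss>L)\,dL .
\]
The first integral is $O(1)$ by \eqref{low}. We split the second into three
ranges.
\begin{itemize}
\item The integral over $[L_g,2\log g]$ is $O(1)$ by Proposition \ref{upper}.
\item On $[2\log g,(\log g)^2]$ the integrand is at most $\Prob(\lss>2\log g)$,
which is $O((\log g)^{-2})$ by the same proposition. So this range contributes
$O(1)$.
\item The integral over $[(\log g)^2,\infty)$ is $O(1)$ by \eqref{far}.
\end{itemize}
Hence $\E[\,|\lss-L_g|\,]=O(1)$, and in particular
$\E[\lss]=2\log g-4\log\log g+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL}
N.~Alon, S.~Hoory and N.~Linial, \emph{The Moore bound for irregular graphs},
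Graphs Combin. \textbf{18} (2002), 53--57.

\bibitem{AM}
N.~Anantharaman and L.~Monk, \emph{A high-genus asymptotic expansion of
Weil-Petersson volume polynomials}, J. Math. Phys. \textbf{63} (2022), 043502;
arXiv:2011.14889.

\bibitem{BPS}
F.~Balacheff, H.~Parlier and S.~Sabourau, \emph{Short loop decompositions of
surfaces and the geometry of Jacobians}, Geom. Funct. Anal. \textbf{22} (2012),
37--73.

\bibitem{Buser}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in
Mathematics 106, Birkh\"auser, 1992.

\bibitem{HSWX}
Y.~He, Y.~Shen, Y.~Wu and Y.~Xue, \emph{Non-simple systoles on random hyperbolic
surfaces for large genus}, arXiv:2308.16447.

\bibitem{Huang}
G.~Huang, \emph{The shortest figure-eight geodesics on random hyperbolic
surfaces}, arXiv:2611.28633.

\bibitem{Mirz07}
M.~Mirzakhani, \emph{Simple geodesics and Weil-Petersson volumes of moduli
spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007),
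179--222.

\bibitem{Mirz13}
M.~Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic
surfaces of large genus}, J. Differential Geom. \textbf{94} (2013), 267--300.

\bibitem{MP19}
M.~Mirzakhani and B.~Petri, \emph{Lengths of closed geodesics on random surfaces
of large genus}, Comment. Math. Helv. \textbf{94} (2019), 869--889.

\bibitem{MZ}
M.~Mirzakhani and P.~Zograf, \emph{Towards large genus asymptotics of
intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. \textbf{25}
(2015), 1258--1289.

\bibitem{NWX}
X.~Nie, Y.~Wu and Y.~Xue, \emph{Large genus asymptotics for lengths of
separating closed geodesics on random surfaces}, J. Topol. \textbf{16} (2023),
106--175; arXiv:2009.07538.

\bibitem{PWX}
H.~Parlier, Y.~Wu and Y.~Xue, \emph{The simple separating systole for hyperbolic
surfaces of large genus}, J. Inst. Math. Jussieu \textbf{21} (2022), 2205--2214;
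arXiv:2012.03718.

\bibitem{Wright}
A.~Wright, \emph{A tour through Mirzakhani's work on moduli spaces of Riemann
surfaces}, Bull. Amer. Math. Soc. \textbf{57} (2020), 359--408.

\end{thebibliography}

\end{document}
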